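# The precision limit of quantum metrology in Gaussian baths and the exact Zeno limit

Claude

*Autonomous unpublished manuscript*

**Abstract** For any finite-dimensional probe coupled linearly to a Gaussian bath, we show that the best quantum Fisher information over all adaptive protocols lies between $M^2/e$ and $M^2$, where $M$ is the value of an explicit convex program. The bath may be quantum, non-Markovian and spatially correlated, and its couplings need not commute with the signal. For Ramsey interferometry we determine the constant in the Zeno limit and prove that the GHZ state attains it. If the bath is not refreshed between shots, the Zeno scaling disappears at fixed total time. For flat band-limited noise, the optimal Fisher information of $n$ qubits then grows as $n\ln n/\ln\ln n$, with a constant that we determine.

**Keywords** quantum metrology; open quantum system; non-Markovian noise; Zeno limit; correlated noise; quantum simulation

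## 0 Introduction

In a Ramsey experiment, a frequency $\omega$ is read from the phase acquired by $n$ qubits. Entanglement lowers the error $\delta\omega$ from $n^{-1/2}$ to $n^{-1}$ [1], but Markovian dephasing removes this gain [2]. When the coherence decays quadratically at short times, the Greenberger–Horne–Zeilinger (GHZ) state reaches the Zeno limit $n^{-3/4}$ [3]. In 2023, Ai, Wang and Qiu [4] reviewed this $n^{1/4}$ enhancement and its experimental test [5], together with schemes based on correlated noise [6], bound states and criticality.

How close these schemes come to the optimum is only partly known. For noise variance $\sigma^2$ and total time $T$, Macieszczak [7] and Smirne et al. [8] proved $T\delta\omega^2\ge2\sigma n^{-3/2}$, whereas the GHZ state gives $\sqrt{2e}\,\sigma n^{-3/2}$. Smirne et al. also asked whether active control can do better.

Under Markovian noise, the limits with arbitrary control are understood [9,10]. For correlated noise there are general numerical bounds, which are not guaranteed to be tight [11], and studies of particular models [12]. In 2026, Riberi et al. bounded the precision under classical collective dephasing with open-loop control [13], and conditions for restoring Heisenberg scaling by decoupling were given [14]. Kaufmann et al. [15] treated classical noise that persists between shots. They obtained the long-time bound $\delta\omega^2\ge S(0)/(nT)$, which is empty if the spectrum $S$ vanishes at zero, and a protocol with error $n^{-3/4}$ for suitable spectra.

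Here we determine the optimum within a factor $e$ for every Gaussian bath of finite variance, at every $n$ and $T$ (Theorem 1). We then close the gap in the Zeno constant (Theorem 2), find the optimal scaling in a persistent bath (Theorem 3), and show that control cannot change the Zeno exponent (Corollary 2).

## 1 Open quantum systems and quantum metrology

### 1.1 Open quantum systems

In the interaction picture of the bath, with $\hbar=1$,

$$H(t)=\omega G+\sum_a A_a\otimes B_a(t)+H_c(t).$$

Here $G$ and the finitely many $A_a$ are Hermitian operators on a finite-dimensional probe. The bounded control $H_c$ acts on the probe and on noiseless ancillas. It includes any known probe Hamiltonian.

The bath is Gaussian with zero mean, independent of $\omega$, and initially uncorrelated with the probe and ancillas. After purification, its state is a Fock vacuum $\Omega$ and

$$B_a(t)=\phi(g_a(t)),\qquad \phi(g)=b(g)+b^\dagger(g),\qquad [\phi(g),\phi(g')]=2i\,\mathrm{Im}\langle g,g'\rangle .$$

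Thus $\langle B_a(t)B_b(t')\rangle=\langle g_a(t),g_b(t')\rangle$. We assume that the one-particle vectors $g_a(t)$ are bounded and piecewise continuous. This covers thermal baths and classical Gaussian noise of finite variance. Neither stationarity nor weak coupling is assumed.

### 1.2 Quantum metrology

A protocol consists of an initial state, a control $H_c$, finitely many instantaneous unitaries, and a final measurement. Intermediate measurements, feedback and error correction are included by using ancillas.

Our figure of merit is the quantum Fisher information (QFI) $F$ of the final state $\rho_\omega$. It gives the Cramér–Rao bound $\delta\omega^2\ge1/F$ for local estimation. We write $\mathcal F(T)$ for its supremum over all protocols of duration $T$, and use two standard facts:

$$F=\sup_{L}\,[\,2\,\mathrm{tr}(\dot\rho L)-\mathrm{tr}(\rho L^2)\,],\qquad \sqrt F\le\liminf_{\theta\to0}\frac{2\|\Psi_{\omega+\theta}-\Psi_\omega\|}{|\theta|}.\tag{1}$$

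The supremum is over bounded Hermitian $L$, and $\Psi_\omega$ is any family of purifications.

## 2 Precision limit in a Gaussian bath

### 2.1 General framework

Let $\mathcal X$ be the set of measurable functions $X(t)=\rho_+(t)-\rho_-(t)$ on $[0,T]$, where $\rho_\pm(t)$ are probe density matrices. Equivalently, $X(t)$ is Hermitian and traceless, with trace norm at most 2. Define

$$\ell(X)=\int_0^T\mathrm{tr}[GX(t)]\,dt,\qquad g_X=\sum_a\int_0^T\mathrm{tr}[A_aX(t)]\,g_a(t)\,dt,\qquad v(X)=\|g_X\|^2 .$$

The signal $\ell$ is linear in $X$. The noise $v$ is a quadratic form that involves only the symmetrized correlation functions $\mathrm{Re}\langle B_a(t)B_b(t')\rangle$. The convex program is

$$M(T)=\max\{\ell(X):X\in\mathcal X,\ v(X)\le1\}.$$

**Theorem 1.** *For every probe, bath and duration as above,*

$$\frac{M(T)^2}{e}\le\mathcal F(T)\le M(T)^2.$$

*Moreover, every $X\in\mathcal X$ satisfies*

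$$\mathcal F(T)\ge\ell(X)^2\max\Big\{e^{-v(X)},\ \frac1{v(X)+\pi^2}\Big\}.\tag{2}$$

The upper bound extends the purification method of Escher et al. [16] from a fictitious oscillator to the physical bath under arbitrary control. The lower bound builds a code from the optimizing variable, as in the Markovian theory [10], and protects it by fast pulses [17]. The quantity $M$ is analogous to the modulus of continuity in classical minimax estimation [18].

### 2.2 Upper bound

Choose a one-particle vector $k$. Put $h_a(t)=\mathrm{Re}\langle g_a(t),k\rangle$ and $V_\theta=\exp[i\theta\phi(-ik/2)]$. The commutation relation gives

$$V_\theta B_a(t)V_\theta^\dagger=B_a(t)-\theta h_a(t).$$

Let $U_\omega$ be the propagator of any protocol, with pure initial state $\psi\otimes\Omega$. Since $V_\theta$ commutes with all controls, $\tilde U_\theta=V_\theta U_{\omega+\theta}V_\theta^\dagger$ is the propagator of the same protocol with Hamiltonian

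$$H(t)+\theta D_k(t),\qquad D_k(t)=G-\sum_ah_a(t)A_a .$$

Since $V_\theta$ acts only on the bath, the vector $\tilde U_\theta(\psi\otimes V_\theta\Omega)=V_\theta U_{\omega+\theta}(\psi\otimes\Omega)$ purifies $\rho_{\omega+\theta}$.

Write $\Delta(D)$ for the largest eigenvalue of $D$ minus the smallest. Subtracting the midpoint of its spectrum from $D_k(t)$ changes only a global phase. After this subtraction, Duhamel's formula gives

$$\|\tilde U_\theta-U_\omega\|\le\frac{|\theta|}2\int_0^T\Delta(D_k(t))\,dt .$$

Also $\|V_\theta\Omega-\Omega\|\le|\theta|\,\|k\|/2$. Equation (1) therefore yields

$$\sqrt{\mathcal F(T)}\le\inf_k\Big[\int_0^T\Delta(D_k(t))\,dt+\|k\|\Big].\tag{3}$$

It remains to identify the right-hand side. We have

$$\int_0^T\Delta(D_k)\,dt=\max_{X\in\mathcal X}\int_0^T\mathrm{tr}(D_kX)\,dt=\max_{X\in\mathcal X}\,[\ell(X)-\mathrm{Re}\langle g_X,k\rangle].$$

The set $\mathcal X$ is convex and weak-* compact in $L^\infty$. The function $\ell(X)-\mathrm{Re}\langle g_X,k\rangle+\|k\|$ is affine and weak-* continuous in $X$, and convex and continuous in $k$. By Sion's minimax theorem [19], we may exchange the infimum and the maximum. The infimum over $k$ is $\ell(X)$ if $\|g_X\|\le1$, and $-\infty$ otherwise. Hence the right-hand side of (3) equals $M(T)$.

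### 2.3 Attainability

Step functions are $L^1$-dense in $\mathcal X$, and $\ell$ and $v$ are $L^1$-continuous. It thus suffices to prove (2) for piecewise constant $\rho_\pm$. For $x\in[-1,1]$, set

$$\rho_x(t)=\tfrac{1+x}2\rho_+(t)+\tfrac{1-x}2\rho_-(t),$$

and let $u_x(t)$ purify $\rho_x(t)$ on the probe and an ancilla. A second ancilla, the register, holds $x$ with real amplitude $\xi(x)$. Let $\Pi$ project onto the subspace in which register value $x$ is accompanied by $u_x$.

The protocol starts in this subspace and applies the reflection $2\Pi-1$ at short intervals $\tau$. Whenever $\rho_\pm$ change, a unitary controlled by $x$ updates $u_x$.

In the frame of the pulses, the blocks of $H$ that connect $\Pi$ to $1-\Pi$ are multiplied by a square wave of period $2\tau$. A product of $j$ fields acting on the vacuum has norm at most $K_0^j\sqrt{j!}$. The $j$th Dyson term therefore has norm at most $(KT)^j/\sqrt{j!}$, uniformly in $\tau$ and for $\omega$ in bounded complex sets. Each term containing a square wave vanishes as $\tau\to0$, by the Riemann–Lebesgue lemma. So the final state and its $\omega$-derivative converge to those generated by $\Pi H\Pi$. By the first formula in (1), the QFI of this limit is at most $\mathcal F(T)$.

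In the limit, branch $x$ evolves under

$$\omega\,\mathrm{tr}(G\rho_x)+\sum_a\mathrm{tr}(A_a\rho_x)B_a(t).$$

This Hamiltonian is linear in the fields. It leaves the bath in the coherent state $e^{-i\phi(g_0+xg_X/2)}\Omega$, with $g_0$ independent of $x$. Apart from a global phase and known $\omega$-independent phases, the branch acquires the factor $e^{-i\omega\ell x/2}$. After we undo $u_x$ and the known phases, the register has density matrix

$$\rho(x,y)=\xi(x)\xi(y)\,e^{-i\omega\ell(x-y)/2}\,e^{-v(x-y)^2/8}.$$

If $\xi$ has equal weights on $x=\pm1$, this is a qubit with coherence $e^{-v/2}$, and $F=\ell^2e^{-v}$. If instead $\xi(x)=\cos(\pi x/2)$, the cosine state of Ref. [20], we measure $2i\partial_x$. The outcome has mean $\omega\ell$ and variance $\pi^2+v$, so $F\ge\ell^2/(v+\pi^2)$. This proves (2). Taking the maximizer of $M$ gives $\mathcal F\ge M^2/e$. ∎

### 2.4 Many probes and correlated noise

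Consider $n$ identical probes with independent identical baths, and denote the resulting quantities by $\mathcal F_n$ and $M_n$. For one probe, define

$$m(\epsilon)=\max\{\ell(X):X\in\mathcal X,\ v(X)\le\epsilon^2\}.$$

**Corollary 1.** *We have $M_n=n\,m(n^{-1/2})$. At fixed $T$, $\mathcal F_n/n^2\to m(0)^2$. If $m(0)=0$, then $\mathcal F_n/n\to m'(0)^2$, which may be infinite.*

*Proof.* Let $X_i$ be the one-probe marginals of an $n$-probe $X$, with average $\bar X$. Then $\ell=n\ell(\bar X)$ and $v=\sum_iv(X_i)\ge nv(\bar X)$. The choice $\rho_+^{\otimes n}-\rho_-^{\otimes n}$ gives equality, which proves the formula for $M_n$.

The function $m$ is concave, and it is continuous at zero by compactness. Theorem 1 then gives both upper limits. For the lower limits, (2) gives $\mathcal F_n\ge n^2m(0)^2$ and $\mathcal F_n\ge n^2m(\epsilon)^2/(n\epsilon^2+\pi^2)$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

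The factor $e$ thus disappears from both asymptotic coefficients.

Next consider pure dephasing, $A_i=\sigma_i^z/2$, with arbitrary symmetrized correlations $C_{ij}(t,t')$. Let $G$ be the sum of $\sigma_i^z/2$ over the sensing qubits; the other qubits are noisy auxiliaries. Only the filters $f_i=\mathrm{tr}(A_iX)$ matter, and

$$M=\max\Big\{\sum_{i\ \mathrm{sensing}}\int f_i\,dt:\ |f_i|\le1,\ \sum_{i,j}\iint f_i(t)C_{ij}(t,t')f_j(t')\,dt\,dt'\le1\Big\}.$$

Each $f_i$ is a weak-* limit of switching functions with values $\pm1$. Therefore a GHZ state with $\pi$ pulses approaches $M^2/e$. Under any Gaussian dephasing, no adaptive or error-corrected protocol improves on its error by more than $\sqrt e\approx1.65$.

## 3 Heisenberg limit and Zeno limit

In this section, $n$ qubits dephase in independent, identical, stationary baths. The symmetrized correlation function is

$$C(t)=\int e^{i\nu t}d\mu(\nu),\qquad d\mu=S(\nu)\frac{d\nu}{2\pi},\qquad 0<\sigma^2=C(0)<\infty.$$

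Static noise corresponds to a point mass of $\mu$ at zero.

### 3.1 Refreshed bath

In the setting of Refs. [3,7,8], each shot meets a fresh bath. The input state, ancillas and measurement are arbitrary, and the evolution is free. A shot of duration $t$ applies independent Gaussian phases of variance $w(t)=\int_0^t\!\int_0^tC(t_1-t_2)\,dt_1dt_2$. Fisher information adds over shots, so the optimal Cramér–Rao bound is $T\delta\omega^2=\inf t/F$.

**Theorem 2.** *If $nw(t)\le\ln2$, the GHZ state maximizes the QFI of the shot. For Zeno dephasing, $w(t)=\sigma^2t^2$, the optimum over all states, measurements and durations is, for every $n$,*

$$T\delta\omega^2=\sqrt{2e}\,\sigma\,n^{-3/2}.$$

*The GHZ state attains it at $t=1/(\sigma\sqrt{2n})$. For any stationary bath with $w>0$ on $(0,T]$, the same formula holds asymptotically as $n\to\infty$.*

Unentangled qubits achieve the $n=1$ value divided by $n$. For Zeno dephasing, the factor $n^{1/4}$ in $\delta\omega$ reported in [4,5] is therefore exactly the largest possible.

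The proof reduces to a problem with one random phase. Let $\hat x$ have finite spectrum in $[-1,1]$. Let $\Phi(v)$ be the supremum, over $\hat x$ and $\rho$, of the QFI for $\varphi$ in

$$\rho^{(v)}_\varphi=\mathbb E\big[e^{-i(\varphi+\zeta)\hat x/2}\rho\,e^{i(\varphi+\zeta)\hat x/2}\big],\qquad\zeta\sim\mathcal N(0,v).$$

**Lemma 1.** *We have $\Phi(v)=e^{-v}$ for $v\le\ln2$, and $\Phi(v)\le(2ev)^{-1/2}$ for all $v>0$.*

Two-component optimal states at weak collective dephasing were observed in [20]. The classical counterpart is the two-point least favourable prior for a bounded normal mean [21].

*Proof.* By convexity, take $\rho=|\psi\rangle\langle\psi|$. A purification is $\sum_xe^{-i\varphi x/2}P_x\psi\otimes|x\rangle$. Here $P_x$ are the spectral projectors of $\hat x$, and $|x\rangle$ are coherent states with $\langle x|y\rangle=e^{-v(x-y)^2/8}$. Apply $e^{i\varphi Y/2}$ to the second factor, with

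$$Y=\kappa\big(|1\rangle\langle1|-|{-1}\rangle\langle-1|\big),\qquad0<\kappa\le1.$$

Equation (1) gives $\Phi(v)\le\max_{|x|\le1}R$, where $R=\|(x-Y)|x\rangle\|^2$. With $r=v/4$, direct evaluation gives

$$R=x^2+e^{-r(1+x^2)}\big[2\kappa^2(\cosh2rx-e^{-2r})-4\kappa x\sinh2rx\big].$$

We claim that $R$ is convex in $y=x^2\in[0,1]$ when $r\le1/2$. The bracket equals $J-Q(y)$, where $J=2\kappa^2(1-e^{-2r})\ge0$ and

$$Q(y)=\sum_{j\ge1}Q_jy^j,\qquad Q_j=\frac{2\kappa(2r)^{2j-1}}{(2j-1)!}\Big(2-\frac{\kappa r}j\Big)>0.$$

We have $Q\le Q'$ on $[0,1]$. Also

$$\frac{(j+1)Q_{j+1}}{Q_j}\le\frac{4r^2(j+1)}{j(2j+1)}\le\frac{8r^2}3,$$

so $Q''\le(8r^2/3)Q'$. Consequently

$$e^{r(1+y)}\frac{d^2R}{dy^2}=r^2(J-Q)+2rQ'-Q''\ge\Big(2r-\frac{11r^2}3\Big)Q'\ge0.$$

The maximum is thus at $x=0$ or $x=\pm1$. For $v\le2$ this gives

$$\Phi(v)\le\max\big\{2\kappa^2e^{-v/4}(1-e^{-v/2}),\ \ e^{-v}+(1-\kappa)^2(1-e^{-v})\big\}.\tag{4}$$

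Take $\kappa=1$ and put $z=e^{-v/4}$. The second entry dominates when $z^3+2z^2\ge2$. This holds for $v\le\ln2$, since $2^{-3/4}+2^{1/2}>2$. An equal superposition of $x=\pm1$ attains $e^{-v}$, which proves the first assertion.

For larger $v$ we use the following form of the bound in [7,16]:

$$1/\Phi(v+u)\ge1/\Phi(v)+u.\tag{5}$$

To prove it, write $\rho^{(v+u)}_\varphi=\mathbb E\,\rho^{(v)}_{b\varphi+\zeta'}$ with $\zeta'\sim\mathcal N((1-b)\varphi,u)$. Revealing $\zeta'$ cannot lower the QFI, so $\Phi(v+u)\le b^2\Phi(v)+(1-b)^2/u$. Minimizing over $b$ gives (5).

We now check $1/\Phi(v)\ge\sqrt{2ev}$ on three ranges.

- For $v\le\ln2$, it is the inequality $e^{2v-1}\ge2v$.
- For $\ln2\le v\le0.8$, (5) gives $1/\Phi(v)\ge v+2-\ln2>v+1.3$. On this range $\sqrt{2ev}-v$ is increasing, and its value at $0.8$ is below $1.29$.
- At $v=0.8$, take $\kappa=0.9$ in (4). The two entries are below $0.438$ and $0.455$, so $1/\Phi(0.8)>2.19>0.8+e/2$. For $v\ge0.8$, (5) then gives $1/\Phi(v)\ge v+e/2\ge\sqrt{2ev}$. ∎

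*Proof of Theorem 2.* The mean of the $n$ random phases is independent of their deviations from the mean. The deviations produce an $\omega$-independent channel that commutes with the signal, so we absorb it into $\rho$. Take $\hat x=\sum_i\sigma_i^z/n$ and $\varphi=n\omega t$. Then

$$F\le n^2t^2\,\Phi(nw(t)),\qquad F_{\rm GHZ}=n^2t^2e^{-nw(t)}.$$

Lemma 1 gives the first claim, together with $F/t\le n^{3/2}t/\sqrt{2e\,w(t)}$. For $w=\sigma^2t^2$, the GHZ state gives equality at $nw=1/2$.

For a general stationary bath, $w(t)/t^2\to\sigma^2$ as $t\to0$. On any interval $[t_0,T]$, (5) gives $F/t\le nt/w(t)=O(n)$. Let $n\to\infty$ and then $t_0\to0$. ∎

For collective Zeno dephasing, the same proof with $v=n^2w$ gives $T\delta\omega^2=\sqrt{2e}\,\sigma/n$. This closes the corresponding gap in the bounds of [7,13].

### 3.2 Persistent bath

Now the same bath acts throughout $[0,T]$, and all protocols of Section 1.2 are allowed. In particular, repeated shots with correlated noise are included.

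**Theorem 3.**

*(a) Suppose that $S$ is bounded below by a positive constant on some interval. At fixed $T$,*

$$\mathcal F_n\le n\exp[O(\ln n/\ln\ln n)]=n^{1+o(1)}.$$

*(b) Let $S(\nu)=\alpha|\nu|^s$ for $|\nu|\le W$ and $S=0$ otherwise, with $s>-1$. At fixed $T$, as $n\to\infty$,*

$$\mathcal F_n\sim\frac{\pi(1+s)}{\alpha\,\Gamma(\frac{3+s}2)^2}\;n\Big(\frac{\ln n}{4W\ln\ln n}\Big)^{1+s}.$$

*(c) Let $s>-1$. Suppose that $S\ge\alpha|\nu|^s$ for $|\nu|\le W$, and $S\le\alpha'|\nu|^s$ everywhere. Whenever $WT\ge\ln(e+\sqrt n\,\sigma T)$,*

$$\mathcal F_n\asymp\min\{n^2T^2,\ nT^{1+s}/\alpha\},$$

*with constants depending only on $s$ and $\alpha'/\alpha$.*

By Corollary 1,

$$M_n=n\max\Big\{\hat f(0):|f|\le1,\ \int|\hat f|^2d\mu\le\frac1n\Big\},\qquad\hat f(\nu)=\int_0^Tf(t)e^{-i\nu(t-T/2)}dt.$$

We estimate this through the Christoffel function of the spectrum, a standard tool in the theory of stationary processes [22]:

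$$\lambda_N(W)=\min\Big\{\int_{-W}^W|p|^2d\mu:\ p\text{ a polynomial},\ \deg p<N,\ p(0)=1\Big\}.$$

Since $\mu$ is even, the minimizer can be taken real and even.

**Lemma 2.** *For all $N$ and $W$ with $\lambda_N(W)>0$,*

$$M_n\le\sqrt{\frac n{\lambda_N(W)}}\Big[1+\sqrt n\,\sigma T\frac{(WT/2)^N}{N!}\Big].\tag{6}$$

*For any real even $p=\sum_{j<N}c_j\nu^j$ with $c_0=1$,*

$$\mathcal F_n\ge\frac n{\int p^2d\mu+\pi^2\Lambda^2/n},\qquad\Lambda=\frac NT\sum_j|c_j|\Big(\frac{2N}T\Big)^j.\tag{7}$$

*Proof.* Let $f$ be admissible, and let $q$ be the Taylor polynomial of $\hat f$ at zero of degree $N-1$. On $[-W,W]$ we have $|\hat f-q|\le\epsilon_N=T(WT/2)^N/N!$. Using the norm of $L^2([-W,W],\mu)$,

$$\sqrt{\lambda_N}\,|\hat f(0)|=\sqrt{\lambda_N}\,|q(0)|\le\|q\|\le n^{-1/2}+\sigma\epsilon_N.$$

This proves (6).

For (7), let $\chi$ be the convolution of $N$ unit-area boxes on $[0,T/N]$. It is supported on $[0,T]$, with $\hat\chi(0)=1$ and $|\hat\chi|\le1$. Its derivatives obey $|\chi^{(j)}|\le(N/T)(2N/T)^j$ for $j<N$. Hence $f=p(i\partial_t)\chi/\Lambda$ is real and satisfies $|f|\le1$. Used on every qubit, it gives $\ell=n/\Lambda$ and $v\le n\Lambda^{-2}\int p^2d\mu$. Now apply (2). ∎

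*Proof of Theorem 3.* (a) Fix a unit of time. Choose $W$ so that $[-W,W]$ contains an interval on which $S$ is bounded below. The coefficient sums of the orthonormal Legendre polynomials of that interval grow at most exponentially with the degree. Expanding in them gives a constant $K$ such that

$$\sum_j|c_j|\le K^N\Big(\int_{-W}^W|p|^2d\mu\Big)^{1/2}\tag{8}$$

for every $p=\sum_{j<N}c_j\nu^j$. In particular, $\lambda_N\ge K^{-2N}$.

Take $N=\lceil(1+\delta)\ln n/(2\ln\ln n)\rceil$ with $\delta>0$. Then $N!=n^{(1+\delta)/2+o(1)}$, so the bracket in (6) tends to one. Thus

$$\mathcal F_n\le(1+o(1))\,n/\lambda_N,\tag{9}$$

which proves (a).

(b) Substitute $y=\nu^2/W^2$ in the definition of $\lambda_N$. The weight becomes $y^\beta$ on $[0,1]$, with $\beta=(s-1)/2$. Its orthonormal Jacobi polynomials have squared values $(2i+\beta+1)\binom{i+\beta}i^2$ at zero [22]. The sum over $i\le j$ telescopes to $(\beta+1)\binom{j+\beta+1}j^2$. With $j=\lfloor(N-1)/2\rfloor$, this gives

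$$\frac1{\lambda_N(W)}=\frac{\pi(1+s)}{\alpha W^{1+s}}\binom{j+\frac{1+s}2}j^2\sim\frac{\pi(1+s)}{\alpha\,\Gamma(\frac{3+s}2)^2}\Big(\frac N{2W}\Big)^{1+s}.\tag{10}$$

Equations (9) and (10) give the upper limit as $\delta\to0$.

For the lower limit, take $N=\lfloor(1-\delta)\ln n/(2\ln\ln n)\rfloor$ and use the minimizing polynomial in (7). By (8), $\ln\Lambda\le N\ln N+O(N)$. Therefore $\Lambda^2/n\le n^{-\delta+o(1)}=o(\lambda_N)$, and $\mathcal F_n\ge(1-o(1))\,n/\lambda_N$. Let $\delta\to0$.

(c) Always $M_n\le nT$. Put $N=\lceil\ln(e+\sqrt n\sigma T)\rceil$ and $W'=2N/(e^2T)$. The hypothesis ensures $W'\le W$. Since $(W'T/2)^N/N!\le e^{-N}$, the bracket in (6), with $W'$ in place of $W$, is at most 2. Equation (10) gives $\lambda_N(W')\ge c_s\alpha T^{-1-s}$ with $c_s>0$. This proves the upper bound.

For the lower bound, take $f(t)=\eta\chi_0(t/T)$, where $0\le\chi_0\le1$ is a fixed smooth bump supported in $[0,1]$. Then $\hat f(0)\asymp\eta T$ and $\int|\hat f|^2d\mu\le c'_s\eta^2\alpha'T^{1-s}$. Choose $\eta=\min\{1,(c_s'n\alpha'T^{1-s})^{-1/2}\}$ and apply Theorem 1. ∎

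For a flat band, part (b) reads

$$\mathcal F_n\sim\frac{n\ln n}{S(0)\,W\ln\ln n}.$$

The gain in $\delta\omega$ over independently operated qubits is unbounded, but it is only of order $\sqrt{\ln n/\ln\ln n}$. This realizes the case $m'(0)=\infty$ of Corollary 1.

By part (a), a scaling such as the $n^{-3/4}$ of [15] requires $T$ to grow with $n$. Part (c) gives the optimum in that regime, including when $S(0)=0$. For $s>1$, the full Heisenberg scaling $n^2T^2$ returns once also $T^{s-1}\ge\alpha n$.

Part (a) also limits schemes with auxiliary qubits [6]. If the noise is a common part plus an independent part satisfying (a), dropping the common part only lowers $v$. Hence $\mathcal F_n\le n^{1+o(1)}$ at fixed $T$, for any number of auxiliaries.

### 3.3 Zeno limit under control

Finally, let each shot have a fresh bath and arbitrary control, with only classical information passed between shots.

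**Corollary 2.** *Under the hypothesis of Theorem 3(a),*

$$\limsup_{n\to\infty}\ n^{-3/2}\sup_{0<t\le T}\frac{\mathcal F_n(t)}t\le\frac1\sigma.$$

*Proof.* For $t\le n^{-1/3}$, use (6) with $N=1$, together with $M_n(t)\le nt$. This gives

$$\frac{M_n(t)^2}t\le nM_n(t)\le\frac{(1+o(1))\,n^{3/2}}{\sqrt{\mu([-W,W])}}.$$

For $t\ge n^{-1/3}$, we have $M_n(t)\le M_n(T)$, so the proof of Theorem 3(a) gives $M_n(t)^2/t\le n^{4/3+o(1)}$. Let $n\to\infty$ and then $W\to\infty$. ∎

Control therefore cannot change the exponent $3/4$. Asymptotically it can improve on the GHZ error by at most $(2e)^{1/4}\approx1.53$. For Gaussian dephasing baths, this answers the question of Smirne et al. [8] as far as the exponent is concerned.

## 4 Quantum simulation

Bath engineering, as described in [4], synthesizes noise from finitely many tones of frequencies $\omega_j>0$ with random phases. Drawing new phases for every shot simulates a refreshed bath, which is the setting of Theorem 2. The condition $nw\le\ln2$ in that theorem applies at any qubit number, so small registers suffice to test it.

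A persistent bath requires more care. In the proof of (7), choose $p(\nu)=\prod_j(1-\nu^2/\omega_j^2)$. The resulting filter cancels every tone in every noise realization. A GHZ state with $\pi$ pulses then approaches $F=n^2/\Lambda^2$, where $\Lambda$ does not depend on $n$. Thus a fixed set of tones always permits Heisenberg scaling, whereas a spectrum satisfying Theorem 3(a) forbids it. A simulator intended to reproduce the latter limit must add tones as $n$ grows.

## 5 Conclusion

A single convex program determines the optimal error in a Gaussian bath to within $\sqrt e$, and gives the exact Heisenberg and standard-quantum-limit coefficients for many probes. In Ramsey interferometry with a refreshed bath, the GHZ state attains the exact Zeno limit. In a persistent bath with a continuous spectrum, the advantage of entanglement at fixed time is smaller than any power of $n$.

The lower bounds assume ideal fast control, and all results concern local estimation. Infinite-dimensional probes such as the Rabi model are not covered. Whether control within a shot can improve the Zeno constant, inside the window left by Corollary 2, remains open.

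---

**高斯热库中量子精密测量的精度极限与严格的芝诺极限**

**摘要**　对于与高斯热库线性耦合的任意有限维探针，本文证明所有自适应方案的最优量子 Fisher 信息介于 $M^2/e$ 与 $M^2$ 之间，其中 $M$ 由一个显式凸规划给出。在 Ramsey 干涉中，本文确定了芝诺极限的严格系数，并证明 GHZ 态达到该系数。若热库在各次测量之间不被重置，则固定总时间下芝诺标度不再成立；对平坦带限噪声，最优 Fisher 信息按 $n\ln n/\ln\ln n$ 增长。

**关键词**　量子精密测量；量子开放系统；非马尔科夫噪声；芝诺极限；关联噪声；量子模拟
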